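\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\M}{M_{max}}

\title{\bf A Sharp Rule of Three for Every\\ Vapnik--Chervonenkis Family of Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How probable can an event be if it never occurs in a sample of size $n$? We answer this question simultaneously for all the events of an arbitrary family of finite Vapnik--Chervonenkis dimension $d$. The events may overlap in any way. We associate with the family a combinatorial \emph{effective alphabet size} $k_n$, and show that the shortest distribution-free confidence interval has length $H/n$, where $H=\log(k_n/\alpha)$, up to an error of order $d\log(2+H/d)/n$. Thus a Bonferroni correction by $k_n$ is both sufficient and necessary, with leading constant one, for each individual family. Further, $k_n$ may be evaluated on the sample itself, and the resulting interval is optimal in the same sense for every support. These results also determine the worst-case error of consistent learning rules for every concept class. For example, this error is asymptotic to $\lfloor D/2\rfloor\log(n)/n$ for linear classifiers in $\mathbb{R}^D$, $D\geq2$. Finally, we treat events with any number of appearances, and find the leading term of the optimal multiplicity correction at every probability between $1/n$ and $1/2$.
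\end{abstract}

\section{Introduction}\label{intro}

Let $X^n$ consist of $n$ independent draws from an unknown distribution $p$, and let $\cC$ be a family of events. An event is \emph{unobserved} if no draw falls in it. We seek a confidence interval (CI) that covers the probabilities of all the unobserved events at once. For example, suppose that a disease registry records three measurements for each patient. An analyst notices a region of measurements with no recorded case, and wishes to declare it rare. The region may be a box, a ball, or one side of a linear score. It was chosen after looking at the data, out of infinitely many overlapping candidates. The same problem arises whenever a classifier fits its training set perfectly, since its error region is then an unobserved event.

For a single event fixed in advance, the \emph{rule of three} (ROT) gives the interval $[0,\log(1/\alpha)/n]$ at level $1-\alpha$. For $k$ events, a Bonferroni correction gives $[0,\log(k/\alpha)/n]$. Painsky \cite{painsky} showed that the dependence on $k$ can be removed when the events are the symbols of an alphabet. That argument relies on the events being disjoint. For overlapping events, the standard tool is the Vapnik--Chervonenkis (VC) dimension $d$, which gives a length of about $d\log(n)/n$. For a given family, however, this may be far too long.

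In this work we identify the correction that each family actually requires. Take $n$ points, and count the different subsets of at most $2d$ points that the events cut out of them. The largest possible count is the \emph{effective alphabet size} $k_n$. We prove that the optimal length is
\begin{equation}\label{main}
\frac{H+O\big(d\log(2+H/d)\big)}{n},\qquad H=\log\frac{k_n}{\alpha},
\end{equation}
where the implied constant is universal. We first construct a CI of this length, in which $k_n$ may even be replaced by its value on the observed sample. We then prove a matching lower bound for every family. This is our main result. It shows that no pattern of overlaps makes the correction wasteful in the worst case. Next, we evaluate (\ref{main}) for several geometric families. Finally, we construct simultaneous CIs for observed events as well, again with a matching lower bound.

\section{Previous Work}\label{previous}

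The ROT is a standard tool in medical statistics \cite{hanley}. Painsky \cite{painsky} extended it to countable alphabets, using the simultaneous-over-selected criterion of \cite{bhs}. His interval does not depend on the sample, and it is nearly attained by a suitable uniform distribution. He proposed the treatment of symbols with a positive number of appearances as a further direction. Kontorovich and Painsky \cite{kp} studied data-dependent bounds for all the symbols in the infinity norm. Colombi et al.\ \cite{colombi} obtained data-dependent intervals and lower bounds for unobserved features in the Bernoulli product model. In these works the events are either disjoint or independent.

For general families, the problem is known in geometry as that of random $\epsilon$-nets, and in learning theory as the analysis of consistent learning rules. The classical upper bound has order $(d\log(en/d)+\log(1/\alpha))/n$ \cite{vc,hw,behw}. Koml\'os, Pach and Woeginger \cite{kpw} used a long auxiliary sample to obtain the leading term $d\log(n)/n$. A lower bound of order $(d+\log(1/\alpha))/n$ holds for every nontrivial class \cite{ehkv}, and the logarithmic factor is needed for some classes \cite{ao}. Hanneke \cite{hanneke} proved that the rate is either $1/n$ or $\log(n)/n$, according to whether the star number of the class is finite. In the second case, his upper and lower bounds differ by a factor of order $d$. Zhivotovskiy and Hanneke \cite{zh} refined the upper bounds by means of local entropy, and Boucheron, Lugosi and Massart \cite{blm} gave bounds in terms of the empirical shatter coefficient. As far as we know, no earlier result determines the leading constant for each given family.

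The number of small subsets cut out by a family is well studied in computational geometry \cite{cs}. Under the name \emph{shallow-cell complexity}, it bounds the size of carefully constructed $\epsilon$-nets \cite{chan}. See \cite{kz} for its relations to learning theory. Our $k_n$ is a version of this count. Corrections that depend on the probability of the tested event are familiar from multiscale inference over intervals \cite{ds,rw}. Section \ref{sci} finds the corresponding correction for every VC family.

Our proofs borrow several techniques. The upper bound uses a long auxiliary sample as in \cite{kpw}, and the shifting theorem of Alon and Frankl \cite{alon,frankl}. Proposition \ref{thin} is a relative of the shallow packing lemma \cite{deg,mustafa}. The lower bound uses the random partition of Erd\H{o}s and Kleitman \cite{ek}, a tree regularization in the manner of Bourgain \cite{bourgain}, and the planted second moment argument of Mossel et al.\ \cite{mnsz}.

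\section{Problem Statement}\label{defs}

Let $\cC$ be a nonempty countable family of measurable subsets of a space $\cX$. Countability only serves to avoid questions of measurability. Let $N_A$ be the number of observations in $A$. Following \cite{painsky}, the statistic of interest is
\begin{equation}
\M=\M(X^n)=\sup\{p(A)\;|\;A\in\cC,\ N_A=0\},
\end{equation}
where $\sup\emptyset=0$. A CI $[0,T(X^n)]$ has level $1-\alpha$ if $P(\M>T(X^n))\leq\alpha$ for every $p$. Denote the smallest constant $T$ with this property by $\epsilon_n(\alpha)$.

The \emph{trace} of $A$ on a set $Y$ is $A\cap Y$. For a family $\cF$ we write $\cF_Y=\{A\cap Y\;|\;A\in\cF\}$. A finite set $Y$ is \emph{shattered} if $|\cF_Y|=2^{|Y|}$, and the VC dimension is the largest size of a shattered set. We assume that $\cC$ has finite VC dimension, and let $d$ be the maximum of this dimension and one. By the Sauer--Shelah lemma, a family of VC dimension at most $d$ satisfies
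\begin{equation}\label{sauer}
|\cF_Y|\leq(|Y|+1)^d,\qquad\text{and}\qquad |\cF_Y|\leq(eK)^d\quad\text{if } |Y|\leq Kd,\ K\geq1.
\end{equation}
For $U\subseteq\cX$, define the effective alphabet size
\begin{equation}\label{kn}
k_n(U)=\max_{Y\subseteq U,\ |Y|\leq n}\big|\{T\in\cC_Y\;|\;|T|\leq 2d\}\big|.
\end{equation}
We write $k_n=k_n(\cX)$ and $\hat k=k_n(\{X_1,\dots,X_n\})$, so that $1\leq\hat k\leq k_n$. For the singletons of an alphabet of size $k$, the value of $k_n$ is within one of $\min(n,k)$, and $\hat k$ is within one of the number of distinct observed symbols. Our error term is
\[
\rho(H)=d\log(2+H/d).
\]
Logarithms are natural and $x_+=\max(x,0)$. Unless stated otherwise, $C,C_0,C_1,\dots$ are universal constants. Except for $C_0$, their values may differ between statements and between proofs.

\section{A Data-Dependent Rule of Three}\label{upper}

An unobserved event leaves no mark on the sample. Nevertheless, a family with many rare events must reveal its richness through those that do appear. The following proposition makes this precise.

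\begin{proposition}\label{inverse}
Let $\cF$ be a nonempty family of subsets of a finite set $Y$, with VC dimension at most $d$. Let $R$ be a uniformly random subset of $Y$ of size $m\geq d$. Then
\[
\E\frac{1}{|\cF_R|}\leq\frac{(2e|Y|/m)^d}{|\cF|}.
\]
\end{proposition}
\begin{proof}
The shifting theorem \cite{alon,frankl} provides a family $\mathcal{S}$ on $Y$, closed under taking subsets, with $|\mathcal{S}|=|\cF|$ and $|\mathcal{S}_R|\leq|\cF_R|$ for every $R\subseteq Y$. Each $S\in\mathcal{S}$ is therefore shattered by $\cF$, so $|S|\leq d$. Put $f(R)=|\mathcal{S}_R|$, which is the number of members of $\mathcal{S}$ contained in $R$. Then
\[
1=\sum_{S\in\mathcal{S}}P(S\subseteq R)\,\E\big(1/f(R)\;\big|\;S\subseteq R\big).
\]
Here $P(S\subseteq R)=\binom{m}{|S|}/\binom{|Y|}{|S|}\geq(m/(e|Y|))^d$. A set with the conditional law of $R$ is obtained by adding to $S$ a uniform choice of $m-|S|$ points of $R\setminus S$. This set lies in $R\cup S$, and $f(R\cup S)\leq2^df(R)$. Hence each conditional expectation is at least $2^{-d}\,\E(1/f(R))\geq2^{-d}\,\E(1/|\cF_R|)$.
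\end{proof}

Next, we show that traces of at most $2d$ points control the larger ones.

\begin{proposition}\label{thin}
Let $\cF$ and $Y$ be as above, and assume that every member of $\cF$ has at most $Kd$ points, where $K\geq1$. Then there is $R\subseteq Y$ with $|R|\leq|Y|/K$ such that $\cF_R$ has at least $(30K)^{-2d}|\cF|$ members of size at most $2d$.
\end{proposition}
\begin{proof}
Let $\delta=1/(41K^2)$ and $m=\lfloor\delta|Y|\rfloor$. If $m<d$, then $|\cF|\leq(e/\delta)^d\leq(30K)^{2d}$ by (\ref{sauer}), and $R=\emptyset$ suffices. Otherwise $\delta/2\leq m/|Y|\leq\delta$. Let $R$ be a uniform subset of size $m$. Proposition \ref{inverse} and Jensen's inequality give $\E|\cF_R|\geq(\delta/(4e))^d|\cF|$. For each $T\in\cF$,
\[
P(|T\cap R|\geq2d)\leq\binom{|T|}{2d}\delta^{2d}\leq(eK\delta/2)^{2d}\leq(\delta/(8e))^d .
\]
Subtracting, the expected number of traces of size at most $2d$ is at least $(\delta/(8e))^d|\cF|\geq(30K)^{-2d}|\cF|$.
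\end{proof}

Samples may contain repeated points. We therefore also use the \emph{index traces} $\{i\;|\;x_i\in A\}$ of a sequence $x_1,\dots,x_N\in U$. These form a family of VC dimension at most $d$. Distinct index traces correspond to distinct traces of no larger size. Thus Proposition \ref{thin} gives
\begin{equation}\label{count}
\#\{\text{index traces of size at most }Kd\}\leq(30K)^{2d}\,k_m(U)\qquad\text{whenever }N\leq Km.
\end{equation}
We now obtain our interval.

\begin{theorem}\label{T1}
Let $n\geq d$, $0<\alpha<1$ and $\hat H=\log(\hat k/\alpha)$. Then, for every distribution $p$,
\[
P\left(\M>\frac{\hat H+C\rho(\hat H)}{n}\right)\leq\alpha .
\]
\end{theorem}

The proof is given in Appendix \ref{A1}. Notice that $\hat k$ is computed from the very sample that selects the unobserved events. No data splitting is needed.

\section{Tightness Analysis}\label{tightness}

Theorem \ref{T1} pays for every small trace, although different traces may share most of their points. We now show that some distribution always makes this price necessary. The first step is to find a regular structure inside an arbitrary family.

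An \emph{event tree} in $U$ consists of disjoint finite sets $V_1,\dots,V_r\subseteq U$, a further point $y_0\in U$, positive integers $B_1,\dots,B_r$, and a nonempty set of \emph{paths} in $V_1\times\dots\times V_r$, with the following properties.
\begin{enumerate}
\item Every prefix of length $i-1$ of a path extends to exactly $B_i$ prefixes of length $i$.
\item For every path $a=(a_1,\dots,a_r)$ there is an event $A_a\in\cC$ whose trace on $\{y_0\}\cup V_1\cup\dots\cup V_r$ is $\{a_1,\dots,a_r\}$.
\end{enumerate}
A point of $V_i$ may extend many different prefixes, so the events $A_a$ may still overlap heavily.

\begin{proposition}\label{tree}
There is a universal constant $C_0$ with the following property. Let $K\geq2$ and $h=\log k_m(U)$, and assume that $C_0d\log K<h\leq Kd$. Then $U$ contains an event tree with $r\leq2d$, $|V_i|\leq m/(Kd)$ for all $i$, and
\[
h-C_0d\log K\leq\sum_{i=1}^r\log B_i\leq h .
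\]
\end{proposition}

The proof is given in Appendix \ref{A2}. It is natural to give each point of $V_i$ a probability slightly below $\log(B_i)/n$. Then a typical prefix has an unobserved extension. But there are up to $2d$ levels, and a single failure blocks the path. Guarding against each failure separately costs a term of order $d\log d$, which may exceed $H$. Instead, we assign probability zero to the points of one path. We show that the sample is then likely to miss a second path, which shares very little weight with the first.

\begin{proposition}\label{plant}
Consider an event tree with $r\leq2d$ and let $K\geq2$. Define
\[
w_i=\frac{K}{K+1}\left(\log\frac{B_i}{128K^2}\right)_+,\qquad W=\sum_{i=1}^r w_i .
\]
Let $m\geq\sum_i|V_i|w_i$ be a positive integer. Then there is a distribution $p$ on $\{y_0\}\cup V_1\cup\dots\cup V_r$ such that, with probability at least $3/4$, a sample of size $m$ misses an event $A\in\cC$ with $W-d/K<mp(A)\leq W$.
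\end{proposition}
\begin{proof}
Give weight $w_i$ to every point of $V_i$, and give $y_0$ the weight that brings the total to $m+W$. Let $p_0$ be the normalized weights. For a path $a$, let $p_a$ be $p_0$ conditioned on the complement of $A_a$. For samples of size $m$, the likelihood ratio of $p_a$ to $p_0$ is
\[
f_a=(1+W/m)^m\,\ind(N_{A_a}=0).
\]
For two paths $a,a'$, define the overlap $\omega=\sum_iw_i\ind(a_i=a_i')\leq W$. Then $p_a(A_{a'})=(W-\omega)/m$, and
\begin{equation}\label{cross}
\E_{p_0}(f_af_{a'})=\left(\frac{(m+W)(m-W+\omega)}{m^2}\right)^m\leq\left(1+\frac{\omega}{m}\right)^m\leq e^{\omega}.
\end{equation}

First let $a,a'$ be independent uniform paths. A uniform path is generated by choosing a uniform extension at each level. Hence $a$ and $a'$ agree on a given set $I$ of levels with probability at most $\prod_{i\in I}1/B_i$. Sum over the nonempty sets $I$ of levels of positive weight. With $u=d/K^2$, we get
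\begin{equation}\label{overlap}
\E_{a,a'}\big(e^\omega\ind(\omega\geq d/K)\big)\leq e^{-u}\sum_{I}\prod_{i\in I}\frac{e^{(1+1/K)w_i}}{B_i}\leq e^{-u}\big(e^{u/64}-1\big)\leq\frac1{64}.
\end{equation}
Here each factor in the product equals $1/(128K^2)$, and the last step uses $e^{u/64}-1\leq(e^u-1)/64$.

Now consider a second experiment, with law $Q$. Draw a uniform path $a$, draw a sample from $p_a$, and then draw $a'$ with probability proportional to $f_{a'}$. The event $A_{a'}$ is always unobserved. Let $f$ be the average of $f_a$ over all paths. The density of $Q$, relative to two independent uniform paths and an independent sample from $p_0$, is $f_af_{a'}/f$. Therefore (\ref{cross}) and (\ref{overlap}) give
\[
Q(\omega\geq d/K)\leq\E_{p_0}\big(f\,\ind(f<1/8)\big)+8\,\E_{a,a'}\big(\ind(\omega\geq d/K)\,\E_{p_0}(f_af_{a'})\big)\leq\frac18+\frac18 .
\]
Fix a path $a$ for which $Q(\omega\geq d/K\;|\;a)\leq1/4$, and take $p=p_a$.
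\end{proof}

Together, the two propositions yield our main result.

\begin{theorem}\label{T2}
Let $n\geq d$ and $e^{-\sqrt{nd}}\leq\alpha\leq1/2$. Let $U\subseteq\cX$, and assume that some event contains one point of $U$ and misses another. Put $H=\log(k_n(U)/\alpha)$. Then there is a distribution $p$, supported on a finite subset of $U$, such that
\[
P\left(\M>\frac{H-C\rho(H)}{n}\right)>\alpha .
\]
\end{theorem}

The proof is given in Appendix \ref{A3}. The theorem also restricts data-dependent intervals. Any CI of level $1-\alpha$ must exceed $(H-C\rho(H))/n$ on some sample from $U$, even if it is required to be valid only for distributions on $U$. The interval of Theorem \ref{T1} is at most $(H+C\rho(H))/n$ on every such sample, and it does not know $U$.

\begin{corollary}\label{cor}
Assume that $\cC$ contains an event other than $\emptyset$ and $\cX$. Let $n$ and $\alpha$ be as in Theorem \ref{T2}, and put $H=\log(k_n/\alpha)$. Then
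\[
|n\epsilon_n(\alpha)-H|\leq C\rho(H)\qquad\text{and}\qquad H/C\leq n\epsilon_n(\alpha)\leq CH .
\]
Further, either $k_n$ is bounded, or $k_n\geq n$ for every $n$. In the second case, for fixed $\cC$ and $\alpha$,
\begin{equation}\label{asym}
\epsilon_n(\alpha)=\frac{\log k_n+O(\log\log n)}{n}=(1+o(1))\frac{\log k_n}{n}.
\end{equation}
\end{corollary}
\begin{proof}
The first inequality combines Theorems \ref{T1} and \ref{T2}. A shattered set of size $d$ gives $k_n\geq2^d$, and $\alpha\leq1/2$ covers VC dimension zero. Hence $H\geq d\log2$, and $n\epsilon_n(\alpha)\leq CH$.

Next, $n\epsilon_n(\alpha)\geq d/32$, by the argument of \cite{ehkv}. For $d=1$, use an event of probability $1/(4n)$. For $d\geq2$, put mass $1/(8n)$ on each of $d-1$ points of a shattered set, and the rest on its last point. By Markov's inequality, at least half of the $d-1$ points are unobserved with probability at least $3/4$. Since $C\rho(H)\leq H/2+C_1d$, the first inequality now gives $H\leq(2+64C_1)n\epsilon_n(\alpha)$.

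Suppose that $k_n$ is unbounded. By the sunflower lemma \cite{er}, every sufficiently large family of sets of size at most $2d$ contains $n+1$ sets with the same pairwise intersections. At least $n$ of them have a point outside this common intersection. Choosing one such point from each gives $n$ singleton traces, so $k_n\geq n$. Finally, $H=O(\log n)$ by (\ref{sauer}), which gives (\ref{asym}).
\end{proof}

The division into the rates $1/n$ and $\log(n)/n$ is due to Hanneke \cite{hanneke}, and (\ref{asym}) supplies the exact asymptotics in the second case. The order of its error term cannot be improved in general. Indeed, for an infinite alphabet we have $k_n=n+1$, while the union bound $P(\M\geq t)\leq e^{-nt}/t$ gives $n\epsilon_n(\alpha)\leq\log n-\log\log n+O(1)$.

\section{Examples}\label{examples}

Corollary \ref{cor} reduces the statistical problem to counting. To apply it to learning, let $\mathcal{H}$ be a class of sets, viewed as classifiers, and let $A^*\in\mathcal{H}$ be the target. The family of error regions $\{A\triangle A^*\;|\;A\in\mathcal{H}\}$ has the same VC dimension as $\mathcal{H}$. For this family, $\M$ is the largest error of a classifier in $\mathcal{H}$ that fits the training set. Thus Corollary \ref{cor} gives the best distribution-free guarantee that holds for all consistent rules, for each class and each target.

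In the families below, restricting to rational parameters changes neither $k_n$ nor $\M$. Hence our results apply to them.

\begin{proposition}\label{geom}
Fix $D\geq2$ and $0<\alpha\leq1/2$. Each of the following families satisfies $k_n=\Theta(n^\kappa)$. Consequently, $\epsilon_n(\alpha)=(\kappa\log n+O(\log\log n))/n$.
\begin{center}\upshape
\begin{tabular}{lcc}
\hline
Family of events in $\mathbb{R}^D$ & VC dimension & $\kappa$\\
\hline
Halfspaces & $D+1$ & $\lfloor D/2\rfloor$\\
Error regions of halfspaces, for any target & $D+1$ & $\lfloor D/2\rfloor$\\
Balls & $D+1$ & $\lceil D/2\rceil$\\
Axis-parallel boxes & $2D$ & $D$\\
\hline
\end{tabular}
\end{center}
\end{proposition}

The counts follow from classical geometry, and we verify them in Appendix \ref{A4}.

\section{Application to Simultaneous Inference}\label{sci}

We now turn to events with any number of appearances. For real $0\leq j\leq n$, let
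\[
L_n(j,q)=j\log\frac{j}{nq}+(n-j)\log\frac{n-j}{n(1-q)}
\]
be the binomial log-likelihood ratio. For a single event $A$, the Chernoff bound shows that $\{q\;|\;L_n(N_A,q)\leq\log(2/\alpha)\}$ is a CI of level $1-\alpha$. We ask how much the threshold must grow in order to cover the entire family. The answer depends on the candidate value $q$. For $0<q\leq1/2$, define
\[
h(q)=\log k_{\lceil1/q\rceil},\qquad\Lambda(q)=\log(8/q).
\]
Notice that $\Lambda(q)>e$, and that $h(q)\leq d\Lambda(q)$ by (\ref{sauer}).

\begin{theorem}\label{T3}
For $0<\alpha<1$ there is a constant $C$, depending only on $d$ and $\alpha$, such that the following holds for every $n$ and $p$. With probability at least $1-\alpha$, every $A\in\cC$ with $0<p(A)\leq1/2$ satisfies
\[
L_n(N_A,p(A))\leq h(p(A))+C\log\Lambda(p(A)).
\]
\end{theorem}

Thus, for an event with $j$ appearances, we report the smallest closed interval that contains
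\begin{equation}\label{Ij}
\{0<q\leq1/2\;|\;L_n(j,q)\leq h(q)+C\log\Lambda(q)\}.
\end{equation}
Values above $1/2$ are handled by applying the theorem to the family of complements as well, with error probability $\alpha/2$ in each application. The next theorem shows that the term $h(q)$ is necessary.

\begin{theorem}\label{T4}
There is a constant $C$, depending only on $d$, with the following property. Let $1/n\leq q\leq1/2$ and $0\leq j\leq n$ satisfy
\begin{equation}\label{inner}
L_n(j,q)\leq h(q)-C\log\Lambda(q).
\end{equation}
Then there is a distribution $p$ under which each of the following has probability at least $1-q/2$.
\begin{enumerate}
\item Some $A\in\cC$ satisfies $p(A)=q$ and $N_A\leq j$.
\item Some $A\in\cC$ satisfies $p(A)=q$ and $N_A\geq j$.
\end{enumerate}
\end{theorem}

The proofs are given in Appendices \ref{A5} and \ref{A6}. Consider any scheme that assigns an interval to each count $j$, with endpoints that are nondecreasing in $j$. If its $j$-th interval omits a value $q\in[1/n,1/2]$ that satisfies (\ref{inner}), then its simultaneous coverage is at most $q/2\leq1/4$ for some distribution. The two thresholds (\ref{Ij}) and (\ref{inner}) differ by $O(\log\Lambda(q))$, whereas $h(q)\geq\log(1/q)$ for every family with unbounded $k_n$. In this sense, the optimal Bonferroni factor for testing the value $q$ is $k_{\lceil1/q\rceil}$. This holds both when the expected count $nq$ is small and when it is large.

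For an alphabet of size $k$, the factor is about $\min(k,1/q)$. It has to keep growing below $q=1/n$. A flat factor of $n$ for the observed symbols, as in Algorithm 1 of the preprint version of \cite{painsky}, does not suffice for very large alphabets. Indeed, for a positive count, the exact equal-tailed binomial interval of level $1-\alpha_1/n$ has a lower endpoint of at least $\alpha_1/(2n^2)$. It therefore misses every observed symbol under a uniform distribution with $k>2n^2/\alpha_1$.

\section{Discussion}

We have shown that one combinatorial sequence governs distribution-free inference over a VC family. Its value $k_n$ gives the optimal ROT, its value on the sample gives an interval that adapts to the support, and its value near $1/q$ gives the optimal correction for events of probability $q$.

Let us return to the registry of Section \ref{intro}. With three measurements, halfspaces, balls and boxes have VC dimensions $4$, $4$ and $6$. These are the coefficients of $\log(n)/n$ in the classical bound. Proposition \ref{geom} shows that the true coefficients are $1$, $2$ and $3$. In particular, searching over all linear scores costs no more, to first order, than searching over the symbols of an infinite alphabet.

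Our results have three limitations. First, we did not optimize the constants in the error terms, and we do not claim shorter intervals at moderate sample sizes. Second, when $H$ is of order $d$, Corollary \ref{cor} determines the length only up to a universal factor. Third, our lower bounds concern the least favorable distribution on a given support, and shorter intervals may be possible under other distributions. These questions are left for future work.

\begin{appendices}

\section{A Proof for Theorem \ref{T1}}\label{A1}

Define $E_0=\{n\M\leq d\}$, and $E_t=\{td<n\M\leq(t+1)d\}$ for integers $t\geq1$. We first show that
\begin{equation}\label{slice}
\E\big(\ind(E_t)/\hat k\big)\leq(t+2)^{C_1d}\,e^{-(t+1)d}.
\end{equation}
This is clear for $t=0$ once $C_1\geq2$. Fix $t\geq1$ and put $K=4t(t+1)$. Draw a pooled sample of size $(t+1)n$, and an independent uniform set $R$ of $n$ indices. Regard the observations indexed by $R$ as $X^n$. Let $\cF$ be the family of index traces $T$ of the pooled sample with $t^2d\leq|T|\leq Kd$.

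On $E_t$, choose an unobserved event $A$ with $td<np(A)\leq(t+1)d$, as a function of $X^n$. Its count in the other $tn$ observations is binomial, with mean between $t^2d$ and $Kd/4$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. By Markov's inequality, the count exceeds $Kd$ with probability at most $1/4$. Thus the index trace of $A$ belongs to $\cF$ with conditional probability at least $1/4$. Further, $|\cF_R|\leq(30K)^{2d}\hat k$ by (\ref{count}). Hence
\begin{equation}\label{ghost}
\E\frac{\ind(E_t)}{\hat k}\leq4(30K)^{2d}\;\E\sum_{T\in\cF}\frac{\ind(T\cap R=\emptyset)}{|\cF_R|}.
\end{equation}
Condition on the pooled sample and fix $T\in\cF$. We have
\[
P(T\cap R=\emptyset)\leq\left(\frac{t}{t+1}\right)^{t^2d}\leq e^{-(t-1)d}.
\]
Given $T\cap R=\emptyset$, the set $R$ is uniform in the complement $T^c$. By (\ref{sauer}), $|\cF|\leq|\cF_T||\cF_{T^c}|\leq(eK)^d|\cF_{T^c}|$. Applying Proposition \ref{inverse} to $\cF_{T^c}$ gives
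\[
\E\left(\frac1{|\cF_R|}\;\Big|\;T\cap R=\emptyset\right)\leq\frac{(2e(t+1))^d(eK)^d}{|\cF|}.
\]
The factor $|\cF|$ cancels when we sum over $T$ in (\ref{ghost}), and (\ref{slice}) follows.

On $E_t$ we have $\rho(n\M)\geq d\log(t+2)$. Summing (\ref{slice}), with $C_2=C_1+2$, yields
\[
\E\,\frac{\exp\big(n\M-C_2\rho(n\M)\big)}{\hat k}\leq\sum_{t\geq0}(t+2)^{-2d}\leq1 .
\]
By Markov's inequality, $x=n\M$ satisfies $x\leq\hat H+C_2\rho(x)$ with probability at least $1-\alpha$. Since $C_2\rho(x)\leq x/2+C_3d$, this implies $x\leq2\hat H+2C_3d$, and hence $\rho(x)\leq C_4\rho(\hat H)$. Substituting back completes the proof. \qed

\section{A Proof for Proposition \ref{tree}}\label{A2}

Apply Proposition \ref{thin} to a family of traces that attains $k_m(U)$. We obtain $Y\subseteq U$ with $|Y|\leq m/K$, and at least $(30K)^{-2d}e^h$ traces on $Y$ of size at most $2d$. For large $C_0$ this number exceeds $2^{4d}$, so $|Y|>4d$. By averaging, some $y_0\in Y$ lies in at most half of these traces. Discard those that contain it.

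\emph{Separating the levels.} Let $\ell=\lceil(|Y|-1)/(2d)\rceil\leq|Y|/d$. Add dummy points to $Y\setminus\{y_0\}$ until it has $2d\ell$ points, and split it uniformly at random into $2d$ parts of size $\ell$. A set of size $s\leq2d$ has at most one point in each part with probability
\[
\prod_{i=0}^{s-1}\frac{(2d-i)\ell}{2d\ell-i}\geq\frac{(2d)!}{(2d)^{2d}}\geq e^{-2d}.
\]
Fix a partition for which at least this fraction of the traces have this property. Among these traces, a fraction of at least $2^{-2d}$ meet exactly the same parts. Keep only them, and denote these parts, without the dummy points, by $V_1,\dots,V_r$. Every remaining trace is a path in $V_1\times\dots\times V_r$, and $|V_i|\leq m/(Kd)$.

\emph{Equalizing the branching.} We treat the levels in the order $i=r,\dots,1$. At the start of step $i$, all surviving prefixes of length $i$ have the same number of completions. Assign a prefix of length $i-1$ to class $b$ if its number of extensions lies in $[2^b,2^{b+1})$. Since $\sum_{b\geq0}1/((b+1)(b+2))=1$, some class $b_i$ carries a fraction of at least $(b_i+2)^{-2}$ of the surviving paths. Keep only this class. For each of its prefixes, keep exactly $B_i=2^{b_i}$ extensions, with all their completions. This step reduces the number of paths by a factor of at most $2(b_i+2)^2$. It deletes only entire subtrees, so it preserves the branching at later levels.

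The result is an event tree with $\prod_iB_i\leq e^h$ paths. In particular, $\sum_ib_i\leq2Kd$. Pad the sequence $b_i$ with zeros to length $2d$. The inequality of arithmetic and geometric means then gives $\prod_i(b_i+2)\leq(K+2)^{2d}$. Collecting all the losses,
\[
\frac{e^h}{\prod_iB_i}\leq(30K)^{2d}\cdot2\cdot e^{2d}\cdot2^{2d}\cdot2^{2d}(K+2)^{4d}\leq K^{C_0d}. \tag*{\qed}
\]

\section{A Proof for Theorem \ref{T2}}\label{A3}

Put $h=\log k_n(U)$ and $K=2+H/d$, so that $\rho(H)=d\log K$ and $H\leq Kd$. By (\ref{sauer}), $h\leq d\log(en/d)\leq2\sqrt{nd}$. Hence $H^2/n\leq9d$. If $H<18d$, then $H-C\rho(H)$ is negative for large $C$, and there is nothing to prove. We may therefore assume that $H\geq18d$, which implies $H/n\leq1/2$. Define
\[
b=\big(\log(1/\alpha)-1-9d\big)_+ .
\]
Notice that $h+b\leq H\leq h+b+10d$, and that $e^{-b-9d}=e\alpha$ whenever $b>0$. We shall use $1-x\geq e^{-x-x^2}$ for $0\leq x\leq1/2$. Let $C_1\geq C_0$ be a constant to be chosen below.

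First assume that $h\leq C_1d\log K$. Use a distribution on two points of $U$ under which some event has probability $b/n$. This event is unobserved with probability one if $b=0$, and with probability at least $e^{-b-9d}>\alpha$ otherwise. Since $b\geq H-C_1d\log K-10d$, the claim follows.

Now assume that $h>C_1d\log K$. Take the tree given by Proposition \ref{tree} for $k_n(U)$, and define $w_i$ and $W$ as in Proposition \ref{plant}. Since $r\leq2d$ and $h\leq Kd$,
\[
h\geq W\geq\sum_i\log B_i-2d\log(128K^2)-d\geq h-C_2d\log K,
\]
where $C_2\geq C_0$ is universal. Choose $C_1=C_2+2$, so that $W\geq d$. Let
\[
m=\left\lceil\frac{nW}{W+b}\right\rceil\leq n .
\]
As $W+b\leq H\leq Kd$, we have $\sum_i|V_i|w_i\leq nW/(Kd)\leq m$. Let $p$ be the distribution of Proposition \ref{plant}. With probability at least $3/4$, the first $m$ observations miss an event $A$ with $W-d/K<mp(A)\leq W$. Choose such an event as a function of these observations.

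If $b=0$, then $m=n$ and $3/4>\alpha$. If $b>0$, put $x=W/m\leq(W+b)/n\leq1/2$. The remaining observations also miss $A$ with probability at least
\[
(1-x)^{n-m}\geq\exp\big(-(nx-W)-nx^2\big)\geq e^{-b-9d}=e\alpha .
\]
In both cases, the whole sample misses such an event with probability greater than $\alpha$.

It remains to bound $p(A)$. Since $W\geq d\geq1$, we have $m\leq\frac{nW}{W+b}(1+H/n)$ and $W-d/K\geq W(1-1/K)$. Therefore
\[
np(A)>(W+b)\left(1-\frac1K\right)\left(1-\frac Hn\right)\geq W+b-\frac HK-\frac{H^2}{n}\geq H-C_2d\log K-20d .
\]
The right side is at least $H-C\rho(H)$. \qed

\section{A Proof for Proposition \ref{geom}}\label{A4}

We use the following result of Clarkson and Shor \cite{cs}. For fixed $D$ and $s$, halfspaces have $O(n^{\lfloor D/2\rfloor})$ traces of size at most $s$ on any $n$ points of $\mathbb{R}^D$. General position is not needed, since a small perturbation preserves every trace.

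\emph{Halfspaces.} The upper bound is the result just quoted. For the lower bound, take $n$ points on the curve $\gamma(t)=(t,t^2,\dots,t^D)$, $t>0$. Any $\lfloor D/2\rfloor$ of them, with parameters $t_i$, are cut out by the inequality $\prod_i(t-t_i)^2\leq0$, which is affine in $\gamma(t)$.

\emph{Error regions.} On a finite set $Y$, represent the target and the classifier by affine functions $g^*$ and $g$ that do not vanish on $Y$. The error region is $\{x\;|\;g(x)/g^*(x)<0\}$. The map $x\mapsto(1,x)/g^*(x)$ embeds $Y$ in an affine hyperplane of $\mathbb{R}^{D+1}$, and sends error regions to traces of halfspaces. This gives the upper bound. For the lower bound, place an affine copy of the previous configuration outside the target.

\emph{Balls.} The map $x\mapsto(x,\|x\|^2)$ sends traces of balls to traces of halfspaces in $\mathbb{R}^{D+1}$, which gives the upper bound. Every trace of a halfspace is also a trace of a ball, which gives the lower bound for even $D$. For odd $D$, the function $\phi(t)=\|\gamma(t)\|^2$ has a positive derivative of order $D+1$ on $t>0$. Given $(D+1)/2$ parameters $t_i$, let $g$ be the polynomial of degree at most $D$ that matches $\phi$ and $\phi'$ at each $t_i$. By the remainder formula for Hermite interpolation, $\phi-g$ is positive at every other $t>0$. Hence the inequality $\phi\leq g$ defines a ball that cuts out exactly the chosen points.

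\emph{Boxes.} On a finite set, a box is defined by $2D$ conditions $r_i(x)\leq c_i$, where $r_i$ is the rank of a coordinate or of its negative, and $c_i$ is an integer. Together, these conditions are equivalent to $\sum_i(4D)^{r_i(x)-c_i}\leq2D$. This is a halfspace in the $2D$ variables $(4D)^{r_i(x)}$, so $k_n=O(n^D)$. Conversely, let $m=\lfloor n/D\rfloor$, and take the points $s\,\mathbf{e}_i-(m+1-s)\mathbf{e}_{i+1}$ for $1\leq s\leq m$ and $1\leq i\leq D$. Here $\mathbf{e}_i$ are the unit vectors, with indices modulo $D$. For $1\leq s_1,\dots,s_D\leq m$, the box $\prod_i[-(m+1-s_{i-1}),s_i]$ contains exactly the $D$ points with $s=s_i$. Hence $k_n\geq m^D$. \qed

\section{A Proof for Theorem \ref{T3}}\label{A5}

In this appendix, constants may depend on $d$. Fix $q=2^{-i}$ with $i\geq1$, and let $\cC(q)$ be the family of events with $q/2<p(A)\leq q$. Let $u\geq1$ and $K=\lceil u+\Lambda(q)\rceil$. We show that
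\begin{equation}\label{tail}
P\big(L_n(N_A,p(A))>u\text{ for some }A\in\cC(q)\big)\leq K^{C_1}\,k_{1/q}\,e^{-u}.
\end{equation}
This implies the theorem. Indeed, take $u=h(q)+C\log\Lambda(q)$. Then $K\leq(d+2+C)\Lambda(q)$, so the right side of (\ref{tail}) is at most $\alpha/\Lambda(q)^2$ for large $C=C(d,\alpha)$. Further, $\sum_{i\geq1}\Lambda(2^{-i})^{-2}<1$, and both $h$ and $\Lambda$ are nonincreasing.

We use the relative approximation theorem of Li, Long and Srinivasan \cite{lls}, in the form of \cite{hs}. For a family of VC dimension $d'$ and $\beta,\gamma,\delta\in(0,1/2]$, a sample of size $m\geq C(d'\log(1/\beta)+\log(1/\delta))/(\gamma^2\beta)$ satisfies, with probability at least $1-\delta$,
\begin{equation}\label{rel}
|N_E/m-p(E)|\leq\gamma\max(p(E),\beta)\qquad\text{for every member }E .
\end{equation}
We apply it to the events of $\cC$ together with their differences $A\setminus B$, a family of VC dimension $O(d)$. We always take $\delta=e^{-u}$ and $\beta\geq q/K^2$. Then the condition holds whenever $m\gamma^2\beta\geq cK$, for a positive integer $c=c(d)$. Put $J=64cK^3$.

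\emph{Case 1: $nq<J$.} Except with probability $e^{-u}$, every $A\in\cC(q)$ has $N_A\leq2J$. This is trivial if $n\leq2J$. Otherwise it follows from (\ref{rel}) with $\beta=J/n$ and $\gamma=1/2$.

Suppose that some $A\in\cC(q)$ has $N_A=j\leq2J$ and $L_n(j,p(A))>u$. Extend the sample to size $N=100J^2/q$, and let $T$ be the index trace of $A$. By Chebyshev's inequality, the additional count is within $20J$ of its mean with conditional probability at least $3/4$. In that case $\big||T|-Np(A)\big|\leq22J$, while $Np(A)\geq50J^2$. Thus $q'=|T|/N$ satisfies $|q'/p(A)-1|\leq1/(2J)$, and
\[
|L_n(j,q')-L_n(j,p(A))|\leq j\left|\log\frac{q'}{p(A)}\right|+n\left|\log\frac{1-q'}{1-p(A)}\right|\leq4 .
\]
Also $|T|\leq200J^2$. By (\ref{count}), there are at most $(6000J^2)^{2d}k_{1/q}$ index traces of such size. As in Appendix \ref{A1}, we may regard the original sample as a uniform set $R$ of $n$ indices. The Chernoff bound remains valid for sampling without replacement \cite{hoeffding}. Hence, for each fixed $T$,
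\[
P\big(L_n(|T\cap R|,|T|/N)>u-4\big)\leq2e^{4-u}.
\]
The left side of (\ref{tail}) is therefore at most $e^{-u}+\frac83(6000J^2)^{2d}k_{1/q}e^{4-u}$, as required.

\emph{Case 2: $nq\geq J$.} Let $\mathcal{N}\subseteq\cC(q)$ be a maximal family whose distinct members satisfy $p(A\triangle B)>q/K^2$. Apply (\ref{rel}) with $m=J/q$, $\beta=q/K^2$ and $\gamma=1/4$. We obtain a sequence of length $J/q$ that meets every difference of probability greater than $\beta/2$. On this sequence, the members of $\mathcal{N}$ have distinct index traces, each of size at most $2J$. By (\ref{count}), $|\mathcal{N}|\leq(60J)^{2d}k_{1/q}$.

Now apply (\ref{rel}) to $X^n$ twice, with $\beta=q$ and with $\beta=q/K^2$, and with $\gamma^2=cK/(n\beta)\leq1/64$. Except with probability $2e^{-u}$, we have
\[
|N_A-np(A)|\leq\sqrt{cKnq},\qquad|N_{A\setminus B}-np(A\setminus B)|\leq\sqrt{cnq/K}
\]
for all $A,B\in\cC(q)$ with $p(A\triangle B)\leq q/K^2$. Define $z_A=(N_A-np(A))/\sqrt{np(A)(1-p(A))}$. These bounds give $|z_A|=O(K^{1/2})$, and $|z_A-z_B|=O(K^{-1/2})$ for such pairs. Since $\sqrt{cKnq}\leq nq/8$, Taylor's theorem yields
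\[
L_n(N_A,p(A))=z_A^2/2+O\big(K^{3/2}/\sqrt{nq}\big)=z_A^2/2+O(1).
\]
By the maximality of $\mathcal{N}$, the statistic of every $A\in\cC(q)$ is thus within $O(1)$ of that of some $B\in\mathcal{N}$. For each fixed $B$ and every $v$, the Chernoff bound gives $P(L_n(N_B,p(B))>v)\leq2e^{-v}$. A union bound over $\mathcal{N}$ proves (\ref{tail}). \qed

\section{A Proof for Theorem \ref{T4}}\label{A6}

We begin with a binomial estimate. Let $Z\sim\mathrm{Bin}(n,\theta)$ with $0<\theta\leq1/2$, and put $\mu=n\theta$. For real $y\in[0,n]$ and $L=L_n(y,\theta)$, we claim that
\begin{equation}\label{binom}
\min\{P(Z\leq y),P(Z\geq y)\}\geq(2+L+1/\mu)^{-C_1}e^{-L},
\end{equation}
where $C_1$ is universal. For integer $y$, both probabilities are at least $\Phi(-\sqrt{2L})$ by the inequality of Zubkov and Serov \cite{zs}, where $\Phi$ is the standard normal distribution function. This is at least a constant times $e^{-L}/\sqrt{1+L}$.

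For general $y$, it suffices to show that rounding $y$ in either direction changes $L$ by $O(\log(2+L+1/\mu))$. The Kullback--Leibler divergence dominates the squared Hellinger distance, so
\[
(\sqrt y-\sqrt\mu)^2+(\sqrt{n-y}-\sqrt{n-\mu})^2\leq L .
\]
For $z\in(0,n)$ with $|z-y|\leq1$, it follows that $|\sqrt z-\sqrt\mu|\leq1+\sqrt L$, and hence
\[
|\log(z/\mu)|\leq2\log(2+\sqrt L)+2\log(1+z^{-1/2})+2\log(1+\mu^{-1/2}).
\]
The same bound holds with $n-z$ and $n-\mu\geq\mu$ in place of $z$ and $\mu$. The derivative of $L_n(z,\theta)$ in $z$ is $\log(z/\mu)-\log((n-z)/(n-\mu))$. Integrating these bounds over an interval of length at most one proves (\ref{binom}).

Write $\Lambda=\Lambda(q)$ and $h=h(q)\leq d\Lambda$. For large $C$, condition (\ref{inner}) implies $h>C_0d\log\Lambda$. Apply Proposition \ref{tree} with $U=\cX$, $m=\lceil1/q\rceil$ and $K=\Lambda$. The resulting tree has $|V_i|\leq1/q$. Choose $C_2=C_2(d)$ such that $\Lambda^{C_2}(2+2d\Lambda)^{-C_1}\geq\Lambda+\log d$ for all $\Lambda\geq e$. Define
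\[
v_i=\big(\lfloor\log B_i-C_2\log\Lambda\rfloor\big)_+,\qquad v=\sum_iv_i .
\]
Then $h\geq v\geq h-C_0d\log\Lambda-2d(C_2\log\Lambda+1)$. For large $C=C(d)$, this gives $L_n(j,q)+1\leq v\leq d\Lambda$. Put $\pi_i=v_i/v$. Let $p$ assign probability $\pi_iq$ to every point of $V_i$, and the remaining mass to $y_0$. This is possible since $\sum_i|V_i|\pi_iq\leq1$. Every event $A_a$ then has probability exactly $q$.

Build a path one level at a time, always choosing an extension with the smallest count. Say that level $i$ \emph{fails} if this count exceeds $\pi_ij$. If no level fails, the resulting event has at most $j$ appearances. A level with $v_i=0$ cannot fail, so assume that $v_i\geq1$. The function $L_n$ is jointly convex and vanishes at $(0,0)$. Hence
\[
L_n(\pi_ij,\pi_iq)\leq\pi_iL_n(j,q)\leq v_i\leq d\Lambda,\qquad n\pi_iq\geq1/(d\Lambda).
\]
By (\ref{binom}), a given point of $V_i$ has count at most $\pi_ij$ with probability at least
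\[
(2+2d\Lambda)^{-C_1}e^{-v_i}\geq\frac{\Lambda+\log d}{B_i}.
\]
The prefix chosen before level $i$ depends only on the counts in $V_1,\dots,V_{i-1}$. Given these, the counts in $V_i$ are exchangeable. So level $i$ fails with the same probability that $B_i$ fixed points of $V_i$ all have counts above $\pi_ij$. Multinomial counts are negatively associated \cite{jp}, so this probability is at most the product of its marginals. It is therefore at most $e^{-\Lambda}/d=q/(8d)$.

A union bound over at most $2d$ levels proves the first assertion. The second follows in the same way, by choosing the largest count at each level and using the other tail in (\ref{binom}). \qed

\end{appendices}

\begin{thebibliography}{99}\small
\bibitem{alon} N. Alon. On the density of sets of vectors. \emph{Discrete Math.}, 46, 1983.
\bibitem{ao} P. Auer and R. Ortner. A new PAC bound for intersection-closed concept classes. \emph{Mach. Learn.}, 66, 2007.
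\bibitem{bhs} Y. Benjamini, Y. Hechtlinger and P. B. Stark. Confidence intervals for selected parameters. arXiv:1906.00505, 2019.
\bibitem{behw} A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36, 1989.
\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. A sharp concentration inequality with applications. \emph{Random Structures Algorithms}, 16, 2000.
\bibitem{bourgain} J. Bourgain. The discretized sum-product and projection theorems. \emph{J. Anal. Math.}, 112, 2010.
\bibitem{chan} T. M. Chan, E. Grant, J. K\"onemann and M. Sharpe. Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling. In \emph{Proc. SODA}, 2012.
\bibitem{cs} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4, 1989.
\bibitem{colombi} A. Colombi, M. Beraha, A. Painsky and S. Favaro. Confidence intervals for maximum unseen probabilities, with application to sequential sampling design. arXiv:2601.20320, 2026.
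\bibitem{ds} L. D\"umbgen and V. G. Spokoiny. Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.}, 29, 2001.
\bibitem{deg} K. Dutta, E. Ezra and A. Ghosh. Two proofs for shallow packings. \emph{Discrete Comput. Geom.}, 56, 2016.
\bibitem{ehkv} A. Ehrenfeucht, D. Haussler, M. Kearns and L. Valiant. A general lower bound on the number of examples needed for learning. \emph{Inform. and Comput.}, 82, 1989.
\bibitem{ek} P. Erd\H{o}s and D. J. Kleitman. On coloring graphs to maximize the proportion of multicolored $k$-edges. \emph{J. Combin. Theory}, 5, 1968.
\bibitem{er} P. Erd\H{o}s and R. Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35, 1960.
\bibitem{frankl} P. Frankl. On the trace of finite sets. \emph{J. Combin. Theory Ser. A}, 34, 1983.
\bibitem{hanley} J. A. Hanley and A. Lippman-Hand. If nothing goes wrong, is everything all right? \emph{JAMA}, 249, 1983.
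\bibitem{hanneke} S. Hanneke. Refined error bounds for several learning algorithms. \emph{J. Mach. Learn. Res.}, 17, 2016.
\bibitem{hs} S. Har-Peled and M. Sharir. Relative $(p,\varepsilon)$-approximations in geometry. \emph{Discrete Comput. Geom.}, 45, 2011.
\bibitem{hw} D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 2, 1987.
\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.
\bibitem{jp} K. Joag-Dev and F. Proschan. Negative association of random variables, with applications. \emph{Ann. Statist.}, 11, 1983.
\bibitem{kpw} J. Koml\'os, J. Pach and G. Woeginger. Almost tight bounds for $\varepsilon$-nets. \emph{Discrete Comput. Geom.}, 7, 1992.
\bibitem{kp} A. Kontorovich and A. Painsky. Distribution estimation under the infinity norm. \emph{J. Mach. Learn. Res.}, 26, 2025.
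\bibitem{kz} A. Kupavskii and N. Zhivotovskiy. When are epsilon-nets small? \emph{J. Comput. System Sci.}, 110, 2020.
\bibitem{lls} Y. Li, P. M. Long and A. Srinivasan. Improved bounds on the sample complexity of learning. \emph{J. Comput. System Sci.}, 62, 2001.
\bibitem{mnsz} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik. A second moment proof of the spread lemma. arXiv:2209.11347, 2022.
\bibitem{mustafa} N. H. Mustafa. A simple proof of the shallow packing lemma. \emph{Discrete Comput. Geom.}, 55, 2016.
\bibitem{painsky} A. Painsky. Confidence intervals for unobserved events. arXiv:2211.03052, 2022. Published as: Confidence intervals for parameters of unobserved events. \emph{J. Amer. Statist. Assoc.}, 2025.
\bibitem{rw} C. Rivera and G. Walther. Optimal detection of a jump in the intensity of a Poisson process or in a density with likelihood ratio statistics. \emph{Scand. J. Stat.}, 40, 2013.
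\bibitem{vc} V. N. Vapnik and A. Ya. Chervonenkis. \emph{Theory of Pattern Recognition}. Nauka, 1974.
\bibitem{zh} N. Zhivotovskiy and S. Hanneke. Localization of VC classes: beyond local Rademacher complexities. \emph{Theoret. Comput. Sci.}, 742, 2018.
\bibitem{zs} A. M. Zubkov and A. A. Serov. A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.}, 57, 2013.
\end{thebibliography}

\end{document}
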